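\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\germ}{\operatorname{germ}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\ev}{\mathbf e}

\begin{document}

\title{Groups in Linear T-minimal Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non-trivial linear t-minimal structure has a type-definable abelian topological group on a finite quotient of an open set, and that this group is locally a vector space over a division ring. Linearity is a condition on two-parameter families of plane curves. We show that it is equivalent to topological 1-basedness whenever the independent neighborhood property holds. This extends the group existence theorem of Castle and Hasson to all t-minimal structures, and answers a question of theirs.

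Two examples show that the result is sharp. The first shows that the finite quotient is needed. The second is a non-trivial weakly o-minimal theory with exchange and with no infinite type-definable group, even in imaginary sorts. So linearity cannot be dropped, and the Peterzil-Starchenko trichotomy fails for weakly o-minimal theories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Castle and Hasson \cite[Theorem 1]{CH} showed that a non-trivial, topologically 1-based t-minimal structure with the independent neighborhood property carries a locally linear, type-definable abelian topological group on an open set. This paper examines how much of that hypothesis is needed. We remove the independent neighborhood property, and we refine local linearity to a local vector space structure. We then show that the linearity assumption cannot be removed, even for weakly o-minimal theories with exchange.

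Topological 1-basedness is defined through germs of types, and without independent neighborhoods a germ need not record the dimension of its type. We therefore work with a condition that does not mention the topology. Call $\M$ \textit{linear} if every definable $I\subset M^2\times M^2$ of dimension at least 3 contains an \textit{infinite rectangle}, that is, a product $X\times Y$ of two infinite subsets of $M^2$. The incidence relation between points and lines over a field is the basic obstruction. The other terms in our main result are explained in Section \ref{S: dim} and Definition \ref{D: endo}.

\begin{introtheorem}\label{T: main}
Let $\M$ be a sufficiently saturated linear t-minimal structure, and let $a\in M$ belong to a triangle (such an element exists exactly when $\M$ is non-trivial). Then there are an open set $a\in P\subset M$, an abelian group $G$ in $\M^{eq}$, and a finite-to-one surjection $f:P\to G$, all type-definable over a countable set $A$, with the following properties.
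\begin{enumerate}
\item $G$ has a Hausdorff group topology for which $f$ is continuous, and in which a definable subset of $G$ has interior if and only if it is infinite.
\item The germs of local endomorphisms of $G$ form a division ring $D$. For all $g\in G^n$ and all parameter sets $C\supset A$, the locus of $\tp(g/C)$ agrees near $g$ with a translate of the solution set of a homogeneous system of $D$-linear equations.
\item If $\M$ has the independent neighborhood property, then $G=P$, the map $f$ is the identity, and $G$ has the topology inherited from $M$.
\item If $\M$ has exchange, then $G=P$, $|D|\leq|\mathcal L|$, and an open type-definable subgroup of $G$ is a vector space over $D$.
\end{enumerate}
\end{introtheorem}

In the setting of \cite{CH}, our hypothesis is equivalent to theirs:

\begin{introtheorem}\label{T: equiv}
For a sufficiently saturated t-minimal structure $\M$ with the independent neighborhood property, the following are equivalent:
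\begin{enumerate}
\item $\M$ is linear.
\item $\M$ is topologically 1-based.
\item $\tp(xy/t)$ is topologically 1-based whenever $x,y\in M$, $t$ is a real tuple, and $\dim(x/t)=\dim(y/t)=\dim(xy/t)=1$.
\end{enumerate}
\end{introtheorem}

Thus Theorems \ref{T: main} and \ref{T: equiv} contain \cite[Theorem 1]{CH}. The equivalence of (2) and (3) is proved in \cite[\S 5.5]{CH} under exchange, and is left open there in general. We make no claim about the germ-theoretic definition in the absence of independent neighborhoods.

\subsection{Background}
Hrushovski \cite{Hr87} showed that non-trivial locally modular regular types come from vector spaces over division rings, and Hrushovski and Pillay \cite{HP} described the definable sets in 1-based groups. The o-minimal counterparts are due to Peterzil \cite{Pe} and to Loveys and Peterzil \cite{LP}. Maalouf \cite{Ma} built groups in locally modular C-minimal structures with exchange. Johnson's dimension theory \cite{J1} opened the problem for t-minimal structures, where \cite{CH} is, to our knowledge, the most general existence theorem so far. More recently, Johnson \cite{J2} gave a canonical topology to any abelian group that is already definable in a t-minimal theory. The topology in Theorem \ref{T: main} is a type-definable version of his. For the connection between rectangles and local modularity under exchange, see \cite{BCSTT}.

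\subsection{Local Extensions}
The argument of \cite{CH} takes place in infinitesimal neighborhoods and depends on generic continuity, which can fail in our setting. Our replacement is to enlarge the base of a type until every extension of the same dimension is an heir. We call the outcome a \textit{local extension}. Inside a local extension, algebraic closure has exchange, and independent tuples have weakly orthogonal types. Linearity becomes modularity of the resulting pregeometries, and the group can then be built much as in the stable case.

\subsection{Sharpness}
The passage to a finite quotient in Theorem \ref{T: main} cannot be avoided:

\begin{introtheorem}\label{T: quotient}
There is a non-trivial linear t-minimal structure $\M$, sufficiently saturated, with no infinite type-definable group in any $M^k$. In particular, no t-minimal topology on $\M$ has the independent neighborhood property.
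\end{introtheorem}

The strongest statement one could hope for has no linearity hypothesis at all. Indeed, Peterzil and Starchenko \cite{PS} find a group near every non-trivial point of an o-minimal structure, and Delon and Maalouf \cite{DM} prove a C-minimal analog under additional assumptions. We show that this fails for t-minimal structures, even very tame ones.

\begin{introtheorem}\label{T: no group}
There is a weakly o-minimal theory of a dense order, in a countable language, whose sufficiently saturated models $\M$ have exchange, are non-trivial, and have no infinite type-definable group in $\M^{eq}$.
\end{introtheorem}

Such a model has the independent neighborhood property by \cite[Corollary A.15]{CH}. Walsberg \cite{W} has a weakly o-minimal theory that interprets no infinite group although a Shelah expansion interprets a field, but its algebraic closure is trivial. Our example realizes a flat geometry, in the sense of Hrushovski \cite{Hr93}, on a dense set of reals. This set is closed under the implicit functions of a generic analytic function, but not under its derivatives. Johnson \cite{J3} used a related strategy to build a weakly o-minimal field with a nowhere differentiable function.

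\subsection{Summary of the Paper}
\begin{itemize}
\item Sections \ref{S: dim}--\ref{S: local} develop local extensions in arbitrary t-minimal structures.
\item Section \ref{S: linear} characterizes linearity and proves Theorem \ref{T: equiv}.
\item Sections \ref{S: group}--\ref{S: structure} construct and analyze the group of Theorem \ref{T: main}.
\item Sections \ref{S: quotient}--\ref{S: wom} prove Theorems \ref{T: quotient} and \ref{T: no group}.
\end{itemize}

\subsection{Notation}
The language is $\mathcal L$, and $|\mathcal L|$ is taken to be infinite. \textit{Sufficiently saturated} means $\kappa$-saturated and strongly $\kappa$-homogeneous for some $\kappa>|\mathcal L|$, and \textit{small} means of size below $\kappa$. Parameter sets are small subsets of $\M^{eq}$, where $\acl$ and $\dcl$ are also computed. Tuples are finite, and \textit{real} tuples have coordinates in $M$. We write $[a/A]$ for the set of realizations of $\tp(a/A)$. A function with type-definable graph is, by compactness, the restriction of a definable function.

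\section{T-minimality and Dimension}\label{S: dim}

\textbf{Through Section \ref{S: structure}, $\M$ is sufficiently saturated and t-minimal.} That is, $M$ has a Hausdorff topology with a $\emptyset$-definable basis $\{U_t\}$, and a definable subset of $M$ has interior exactly when it is infinite.

\subsection{Dimension}
A real tuple is \textit{independent} over $A$ if no coordinate is algebraic over $A$ and the other coordinates. A \textit{basis} of a real tuple $a$ over $A$ is an independent subtuple $e$ with $a\in\acl(Ae)$, and $\dim(a/A)$ is its length. The following is from \cite[\S 2]{J1}; see also \cite[\S 2]{CH}.

\begin{fact}\label{F: dim}
Let $A$ be a parameter set.
\begin{enumerate}
\item Independent tuples that are interalgebraic over $A$ have equal length. Moreover, $\dim(ab/A)\leq\dim(a/Ab)+\dim(b/A)$.
\item If $e$ is independent over $A$, then $[e/A]$ is open.
\item If an $A$-type-definable $X\subset M^n$ contains products $S_1\times\dots\times S_n$ with all $S_i$ arbitrarily large (for instance, if $X$ has interior), then $X$ contains a tuple independent over $A$.
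\item An intersection of a small family of open sets is open.
\end{enumerate}
\end{fact}

The dimension of an $A$-type-definable set is the largest value of $\dim(a/A)$ on it; this does not depend on $A$. An imaginary tuple that is interalgebraic over $A$ with a real tuple is given the dimension of that tuple.

\begin{definition}
\begin{enumerate}
\item Elements $a,b,c\in M$ form a \textit{triangle} over $A$ if $\dim(abc/A)=2$ and each is algebraic over $A$ and the other two. We call $\M$ \textit{non-trivial} if there is a triangle over some parameter set.
\item $\M$ has the \textit{independent neighborhood property} if, for all real $a$ and all $A$, every neighborhood of $a$ contains a neighborhood of $a$ defined over some $t$ with $\dim(a/At)=\dim(a/A)$.
\item $\M$ has \textit{exchange} if $\acl$ defines a pregeometry on $M$ over every parameter set.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L: def subset}
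For real $a$, the set $[a/A]$ contains a definable set of dimension $\dim(a/A)$. Hence every infinite type-definable subset of $M^n$ has an infinite definable subset.
\end{lemma}
\begin{proof}
Let $e=\pi(a)$ be a basis, let $\phi(x,e)$ isolate $\tp(a/Ae)$, and let $U\subset[e/A]$ be definable, open and non-empty. The set $\{x:\pi(x)\in U\wedge\phi(x,\pi(x))\}$ lies in $[a/A]$ and projects onto $U$ with finite fibers. For the second claim, an infinite $A$-type-definable set has a point outside $\acl(A)$.
\end{proof}

\subsection{Independent Points in Neighborhoods}
A neighborhood need not be definable over independent parameters, but it always contains an independent point. The case $n=1$ of the next lemma is close to \cite[Lemma A.5]{CH}.

\begin{lemma}\label{L: doubling}
Let $e=(e_1,\dots,e_n)$ be independent over $A$. Then every neighborhood of $e_1$ contains a point $e'$ such that $ee'$ is independent over $A$.
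\end{lemma}
\begin{proof}
Let the neighborhood be $U_t$. Let $R$ be the $A$-type-definable set of all $(x,x')\in M^n\times M$ such that $x'\in U_{t'}$ for some $t'$ with $xt'\equiv_Aet$. It suffices to find an independent tuple in $R$, as an automorphism then moves $xt'$ to $et$.

For $x\in[e/A]$, the fiber $R_x$ is a neighborhood of $x_1$. Choose a non-empty open $W_0\subset M$ and a product $S$ of $n-1$ countably infinite sets with $W_0\times S\subset[e/A]$. Given $W_i$, pick a new point $s_i\in W_i$. By Fact \ref{F: dim}(4), there is an open set $W_{i+1}$ with $s_i\in W_{i+1}\subset W_i$ and $W_{i+1}\subset R_{(s_i,y)}$ for all $y\in S$. Then $\{s_0,\dots,s_{k-1}\}\times S\times W_k\subset R$ for each $k$, so Fact \ref{F: dim}(3) applies.
\end{proof}

\section{Local Extensions}\label{S: local}

\subsection{Definition and Existence}

\begin{definition}
Let $K=\acl(Ba)$, where $a$ is a real tuple. A tuple $t$ from $\M^{eq}$ is \textit{free} if $\dim(a/Bt)=\dim(a/B)$. We say that $K/B$ is \textit{local} if every formula over $K$ with a free solution has a solution in $B$.
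\end{definition}

These notions do not depend on the choice of $a$. By Fact \ref{F: dim}(2,3) and an automorphism, every consistent formula over $B$ has a free solution. So if $K/B$ is local, then $B\prec\M^{eq}$, and in particular $B=\acl(B)=\dcl(B\cap M)$.

\begin{lemma}\label{L: exist}
For each real tuple $a$ and parameter set $A$, there is a parameter set $B\supset A$ such that $\dim(a/B)=\dim(a/A)$ and $\acl(Ba)/B$ is local.
\end{lemma}
\begin{proof}
Fix a basis $e$ of $a$ over $A$. Run through the formulas over $Aa$. Whenever one has a solution whose addition to the current parameter set keeps $e$ independent, add such a solution. Repeat with the enlarged set, $\omega$ times in all, and let $B$ be the union. Then $|B|\leq|A|+|\mathcal L|$, the tuple $e$ is independent over $B$, and locality holds for formulas over $Ba$.

Now let $\phi(y,c)$ have a free solution, where $c\in\acl(Ba)$ has conjugates $c_1,\dots,c_k$ over $Ba$. The formula $\bigvee_i\phi(y,c_i)$ is over $Ba$, so some $\phi(b,c_i)$ holds with $b\in B$. As $c_i\equiv_Bc$, we get $\phi(b,c)$.
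\end{proof}

We say that such a set $B$ \textit{localizes $a$ over $A$}. Every basis of $a$ over $A$ remains a basis over $B$.

\textbf{For the rest of this section, $K/B$ is a local extension.} A \textit{basis of $K$} is a real tuple $e$, independent over $B$, with $K=\acl(Be)$.

\subsection{Exchange}
A related pregeometry appears in \cite[Appendix A]{J1}.

\begin{lemma}\label{L: exchange}
\begin{enumerate}
\item Algebraic closure over $B$ is a pregeometry on $K\cap M$.
\item Every $K$-definable neighborhood of a real tuple from $K$ contains a tuple from $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
First, (2) holds for a coordinate of a basis of $K$: the point supplied by Lemma \ref{L: doubling} is free, so locality applies.

Let $X$ be part of a basis $e$, and let $c\in K\cap M$ lie outside $\acl(BX)$. We claim that $Xc$ is part of a basis. Take a minimal $Y\subset e-X$ with $c\in\acl(BXY)$, pick $y\in Y$, and put $Y'=Y-\{y\}$. Choose a formula $\phi(z,w)$ over $BXY'$, true of $(c,y)$, with finitely many solutions $z$ for every $w$. If $y\notin\acl(BXY'c)$, then $\phi(c,M)$ is a neighborhood of $y$ and so meets $B$. This gives $c\in\acl(BXY')$, against minimality. Hence replacing $y$ by $c$ in $e$ yields a tuple that still generates $K$. It is a basis by Fact \ref{F: dim}(1), which proves the claim.

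By the claim, each $Z\subset K\cap M$ has a subset $X$ that is part of a basis, with $Z\subset\acl(BX)$. If $c\notin\acl(BZ)$ and $d\notin\acl(BZc)$, then $Xcd$ is also part of a basis, so $c\notin\acl(BZd)$. This proves (1).

Every element of $K\cap M$ now lies in $B$ or in a basis. For (2), pass to the interior of the neighborhood and move the coordinates into $B$ one at a time.
\end{proof}

\begin{lemma}\label{L: real}
Every tuple $g$ from $K$ is interalgebraic over $B$ with a real tuple.
\end{lemma}
\begin{proof}
Write a basis of $K$ as $e'e''$, where $e'$ is a basis of it over $Bg$. Choose a formula $\phi(x',x'',z)$ over $B$, true of $(e',e'',g)$, that always makes $z$ algebraic over $x'x''$ and $x''$ algebraic over $x'z$. The set defined by $\exists x''\phi(x',x'',g)$ is a neighborhood of $e'$, so it contains some $b$ from $B$. Any $x''$ with $\phi(b,x'',g)$ is as required.
\end{proof}

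Thus dimension is defined and additive for tuples from $K$, over any set $C$ with $B\subset C\subset K$. We write $x\perp_Cy$ if $\dim(x/Cy)=\dim(x/C)$. This relation is symmetric.

\begin{lemma}\label{L: fs}
Suppose $B\subset V=\acl(V)\subset K$ and $x\perp_Vy$. Then every formula $\phi$ over $Vy$ that holds of $x$ has a solution in $V$.
\end{lemma}
\begin{proof}
Let $e$ be a real tuple, independent over $V$ and interalgebraic with $x$ over $V$. Then $e$ is independent over $Vy$. Let $\psi(z,e)$ be over $V$ and true of $x$, with $\psi(z,w)$ algebraic in $z$ for all $w$. The formula $\exists z(\phi(z)\wedge\psi(z,w))$ defines a neighborhood of $e$, so it has a solution $w$ in $B$. The corresponding $z$ lies in $V$.
\end{proof}

\subsection{Orthogonality}

\begin{lemma}\label{L: orth}
If $x\perp_By$, then $[xy/B]=[x/B]\times[y/B]$. Consequently $[x/B]=[x/\acl(By)]$.
\end{lemma}
\begin{proof}
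Let $e$ be a basis of $K$, and let $Z\ni e$ be $B$-definable. The set $[e/B]$ contains a basic open box, with parameter $t$ say, and the box contains a tuple independent over $Bt$. Moving this tuple to $e$, we obtain a box around $e$ inside $Z$ with a free parameter. By locality there is such a box over $B$. Hence $[e/B]=\prod_i[e_i/B]$. This proves the lemma when $xy$ is an independent real tuple.

By Lemma \ref{L: real} and symmetry, it remains to show the following: if $u\perp_Bv$, $[u/B]=[u/Bv]$ and $y\in\acl(Bv)$, then $[u/B]=[u/By]$. Let $\phi(u,y)$ hold, and let $y_1,\dots,y_k$ be the conjugates of $y$ over $Bv$. By Lemma \ref{L: fs}, there is $b$ in $B$ with $\bigwedge_i(\phi(u,y_i)\leftrightarrow\phi(b,y_i))$. This is a $Bv$-definable property of $u$, so it holds of each $u'\in[u/B]$. Thus $\phi(u',y)$ holds.
\end{proof}

\begin{lemma}\label{L: conj}
Let $x,x'$ be tuples from $K$ with $x\equiv_Bx'$.
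\begin{enumerate}
\item $\acl(Bx)=\acl(Bx')$.
\item If $x\in M$, and $\M$ has the independent neighborhood property or exchange, then $x=x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{L: real} we may take $x$ to be real, and then argue one coordinate at a time. If two conjugate elements $x,x'$ of $K\cap M$ are not interalgebraic, then $x\perp_Bx'$. Lemma \ref{L: orth} then gives $(x,x)\equiv_B(x,x')$, which is absurd.

(2) Suppose $x\neq x'$, so that $x\notin B$, and extend $x$ to a basis $xe$ of $K$. We first find disjoint $K$-definable neighborhoods $U\ni x$ and $U'\ni x'$. The independent neighborhood property, applied to the tuple $xx'e$, gives disjoint neighborhoods with free parameters, and locality moves these parameters into $B$. Under exchange, take a real parameter $s$ for disjoint neighborhoods, and a basis $s_0$ of $s$ over $K$. Then $s_0$ is free. Apply locality to a formula saying that $s_0$ extends to such a parameter $s$, algebraic over $Ks_0$. This gives a choice of $s$ in $K$.

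By (1) and Lemma \ref{L: orth}, some automorphism $\sigma$ over $Be$ sends $x$ to $x'$, and it preserves $K$. So $U\cap\sigma^{-1}(U')$ is a $K$-definable neighborhood of $x$, and contains some $b\in B$. Then $b=\sigma(b)\in U\cap U'$, a contradiction.
\end{proof}

\subsection{Descent}
The next lemma lets us verify universal statements after a further localization.

\begin{lemma}\label{L: descent}
Let $x$ be a tuple from $K$. Suppose $x'\equiv_Bx$, $B'\supset B$ and $\dim(x'/B')=\dim(x/B)$. Then any formula $\psi$ over $B$ that holds on $[x'/B']^k$ holds on $[x/B]^k$.
\end{lemma}
\begin{proof}
We may assume $x'=x$. By compactness, there is $\chi(z,t)\in\tp(x/B')$ such that $\psi$ holds on $\chi(\M,t)^k$. Choose a basis $ed$ of $K$ with $e$ interalgebraic with $x$ over $B$. The open set $[e/Bt]\times[d/B]$ contains a tuple $e'd'$ independent over $Bt$. Take $x''$ with $x''e'\equiv_{Bt}xe$. Then $x''e'd'\equiv_Bxed$ by Lemma \ref{L: orth}. Applying an automorphism, we find a free $t'$ with $xt'\equiv_Bxt$. By locality, there is $t_0$ in $B$ such that $\chi(x,t_0)$ holds and $\psi$ holds on $\chi(\M,t_0)^k$. This last set contains $[x/B]^k$.
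\end{proof}

\section{Linearity}\label{S: linear}

\subsection{Equivalent Formulations}
A \textit{plane family} is a definable set $I\subset M^2\times M^2$ of dimension 3 on which all four coordinate projections to $M^3$ are finite-to-one. A local extension $K/B$ is \textit{modular} if its pregeometry is. Equivalently, $x\perp_Vy$ for all tuples $x,y$ from $K$, where $V=\acl(Bx)\cap\acl(By)$. By the usual criterion \cite[Lemma 8.1.13]{Mar}, modularity is also equivalent to:
\begin{itemize}
\item[$(*)$] If $x,y\in K\cap M$, $Z\subset K\cap M$ is finite, and $x\in\acl(ByZ)$, then $x\in\acl(Byw)$ for some $w\in\acl(BZ)\cap M$.
\end{itemize}

\begin{theorem}\label{T: modular}
The following are equivalent:
\begin{enumerate}
\item $\M$ is linear.
\item Every plane family contains an infinite rectangle.
\item Every local extension is modular.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) is immediate.

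(2)$\Rightarrow$(3): We prove $(*)$ by induction on $|Z|$. We may assume that $|Z|\geq2$, that $x\notin\acl(BZ)$, and that $x$ is not algebraic over $By$ and a proper subset of $Z$. Write $Z=\{z_1,z_2\}\cup Z'$, $z=(z_1,z_2)$ and $C=BZ'$. By exchange, any three of $x,y,z_1,z_2$ form a basis of the four over $C$. Choose a $C$-definable plane family $I\ni(xy,z)$.

By Lemma \ref{L: def subset}, the set $[xyz/C]$ contains a plane family $I_0$. By (2), $I_0$ contains an infinite rectangle $X_0\times Y_0$, with $Y_0$ countable. The set $\{p:\{p\}\times Y_0\subset I_0\}$ is infinite and type-definable, so it has an infinite definable subset $X$. Then $Y=\{q:X\times\{q\}\subset I_0\}$ is infinite and definable too. The projections of $X$ to the $y$-coordinate and of $Y$ to the $z_1$-coordinate are finite-to-one, so their images have interior. After moving $X\times Y$ by an automorphism over $C$, we may assume that it contains $(xy,z)$, and that $y$ and $z_1$ are interior to those images.

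It follows that the $K$-definable set of pairs $(y',z_1')$ satisfying
$$\exists w\,\exists z_2'\ \big[\,I(wy',z)\wedge I(xy,z_1'z_2')\wedge I(wy',z_1'z_2')\,\big]$$
is a neighborhood of $(y,z_1)$. By Lemma \ref{L: exchange}(2), it contains a pair from $B$. For the corresponding $w$, the first clause gives $w\in\acl(Cz)$ and $z_1\in\acl(Cwz_2)$. In particular $w\notin\acl(Cy)$. The other two clauses give $w\in\acl(Cxy)$. By exchange $x\in\acl(Cyw)$, and we apply induction to $Z'\cup\{w\}$.

(3)$\Rightarrow$(1): Let $I$ be $A$-definable, and let $(p,z)\in I$ with $\dim(pz/A)\geq3$. Let $B$ localize $pz$ over $A$, and put $V=\acl(Bp)\cap\acl(Bz)$. Neither of $p,z$ is algebraic over $B$ and the other, so neither lies in $V$. Since $p\perp_Vz$, repeated use of Lemma \ref{L: fs} gives distinct $p_1,p_2,\dots$ in $V$ with $I(p_i,z)$. Then $\{p_1,p_2,\dots\}\times[z/V]\subset I$.
\end{proof}

\subsection{Comparison with Topological 1-basedness}
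Assume in this subsection that $\M$ has the independent neighborhood property. Following \cite{CH}, let $\germ(a/A)$ be the germ of $[a/A]$ at $a$. It is coded by an element of $\dcl(Aa)$, over which $a$ is definable. The type $\tp(a/b)$ is \textit{topologically 1-based} if $\dim(b/\germ(a/b))=\dim(b/a)$, and $\M$ is topologically 1-based if this holds for all real $a,b$.

\begin{fact}[{\cite[Lemmas 3.4, 3.7 and 4.10]{CH}}]\label{F: germs}
Let $a,b$ be real tuples and $A\subset B$.
\begin{enumerate}
\item If $a\notin\acl(A)$, then $a$ is not isolated in $[a/A]$.
\item If $\dim(a/B)=\dim(a/A)$, then $\germ(a/B)=\germ(a/A)$.
\item If $\dim(ab/B)=\dim(ab/A)$, then $\dim(a/Bb)=\dim(a/Ab)$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{T: equiv}]
(1)$\Rightarrow$(2): Let $B$ localize $ab$ over $\emptyset$. Put $V=\acl(Ba)\cap\acl(Bb)$ and $g=\germ(a/b)$. By Fact \ref{F: germs}(3) and modularity, $a$ has the same dimension over each of $b$, $\acl(Bb)$ and $V$. So $g=\germ(a/V)\in\acl(Ba)$. Using Fact \ref{F: germs}(3) again,
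$$\dim(b/g)\geq\dim(b/Ba)=\dim(b/a)\geq\dim(b/g).$$

(2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(1): Let $I$ be a plane family defined over a real tuple $c$, and let $(p,z)\in I$ with $\dim(pz/c)=3$. Then (3) applies to $\tp(p/zc)$. So, with $g=\germ(p/zc)$, we have $\dim(zc/pg)=\dim(zc/p)$. Fact \ref{F: germs}(3) gives $\dim(z/cpg)=\dim(z/cp)=1$. Choose distinct $z_1,z_2,\dots$ in $[z/cpg]$. Each set $[p/z_ic]$ has germ $g$ at $p$. By Fact \ref{F: dim}(4), so does their intersection $X$, which is therefore infinite. Now $X\times\{z_1,z_2,\dots\}\subset I$, and Theorem \ref{T: modular} applies.
\end{proof}

\subsection{Rigidity}
All later uses of linearity pass through the following analog of \cite[Theorem 2]{CH}. No assumption on neighborhoods is made here.

\begin{proposition}\label{P: rigid}
Assume $\M$ is linear. Let $K/B$ be local, let $x\perp_Bt$ be tuples from $K$, and let $F$ be a $B$-definable function defined at $(x,t)$. For $t',t''\in[t/B]$, the functions $F(\cdot,t')$ and $F(\cdot,t'')$ agree either everywhere or nowhere on $[x/B]$.
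\end{proposition}
\begin{proof}
By Lemma \ref{L: orth}, we may assume that $t''=t$ and $F(x,t')=F(x,t)=y$. Put $V=\acl(Bxy)\cap\acl(Bt)$. Since $[x/B]=[x/\acl(Bt)]$, whenever $s$ lies in $V$ and $F(x,s)=y$, we have $F(\cdot,s)=F(\cdot,t)$ on $[x/B]$. By modularity and Lemma \ref{L: fs}, there is such an $s$.

By Lemma \ref{L: orth}, some automorphism $\sigma$ over $Bx$ sends $t$ to $t'$. It fixes $y$, so $\sigma(s)\in\acl(Bxy)\subset K$. By Lemma \ref{L: conj}(1), $\sigma(s)\in\acl(Bs)\subset V$. As $F(x,\sigma(s))=y$, we get $F(\cdot,t)=F(\cdot,\sigma(s))=F(\cdot,t')$ on $[x/B]$.
\end{proof}

\section{Construction of the Group}\label{S: group}

\textbf{In this section and the next, $\M$ is linear and $(a,b,c)$ is a triangle.} By Lemma \ref{L: exist}, we may take it to be a triangle over a set $B$ such that $K=\acl(Bab)$ is local over $B$. Any two of $a,b,c$ form a basis of $K$.

\subsection{Step 1: A Latin Square}
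We identify finite sets with their codes.

\begin{lemma}\label{L: latin}
There are finite sets $\bar a\ni a$, $\bar b\ni b$ and $\bar c\ni c$, definable over $Ba$, $Bb$ and $Bc$ respectively, each of which is definable over $B$ and the other two. They are singletons if $\M$ has the independent neighborhood property or exchange.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the group of elementary permutations of $K$ over $B$. By Lemma \ref{L: conj}(1), $\Sigma$ preserves $\acl(Ba)$, so the pointwise stabilizer $\Sigma_a$ of $\acl(Ba)$ is normal. Define $\Sigma_b$ and $\Sigma_c$ likewise. By Lemma \ref{L: orth}, each elementary permutation of $\acl(Ba)$ over $B$ extends to an element of $\Sigma_b$. Hence $\Sigma=\Sigma_a\Sigma_b$, and similarly for the other two pairs. Put
$$N=(\Sigma_a\cap\Sigma_b)(\Sigma_b\cap\Sigma_c)(\Sigma_a\cap\Sigma_c).$$
Modulo $N$, each of $\Sigma_a,\Sigma_b,\Sigma_c$ commutes with the other two, and those two generate $\Sigma$. So $\Sigma/N$ is abelian.

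Let $S_{ab}$ be the stabilizer of $(a,b)$, define $S_{bc}$ and $S_{ac}$ likewise, and let $\Delta$ be the group they generate. Then $\Delta$ contains $N$, so $\Delta=S_{ab}S_{bc}S_{ac}N$. This is a product of six groups with finite orbits on $K$, so $\Delta$ has finite orbits. Put $\bar a=\Delta a$, $\bar b=\Delta b$ and $\bar c=\Delta c$. The last assertion of the lemma follows from Lemma \ref{L: conj}(2). An automorphism fixing $Ba$ agrees on $\acl(Ba)$ with an element of $S_{ab}$, so it preserves $\bar a$. Thus $\bar a\in\dcl(Ba)$.

Next, $\Delta=(\Delta\cap\Sigma_a)(\Delta\cap\Sigma_b)$. To see this, note that the right side is a subgroup, and that each generator $\sigma$ of $\Delta$ fixes $a$ or $b$. Write $\sigma=\alpha\beta$ with $\alpha\in\Sigma_a$ and $\beta\in\Sigma_b$. One of $\alpha,\beta$ then lies in $S_{ab}$, so both lie in $\Delta$.

It follows that $\Delta$ is transitive on $\bar a\times\bar b$. An automorphism fixing $B\bar a\bar b$ preserves $K$, and so restricts to an element of $\Delta S_{ab}=\Delta$. Hence it preserves $\bar c$, which shows that $\bar c\in\dcl(B\bar a\bar b)$. The remaining claims are symmetric.
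\end{proof}

Put $P=[a/B]$ and $G=[\bar a/B]$. Let $f:P\to G$ be the relatively $B$-definable map with $f(a)=\bar a$. Its fibers all have the same finite size $k$. We extend $f$ to a $B$-definable function with fibers of size at most $k$, so that $P=f^{-1}(G)$. To \textit{localize} a tuple from $G$ will mean to localize a tuple of preimages.

\subsection{Step 2: The Group Law}
By Lemmas \ref{L: orth} and \ref{L: latin}, $[\bar a\bar b\bar c/B]$ is the graph of an operation $*:G\times[\bar b/B]\to[\bar c/B]$ that is bijective in each variable. Write $r_y(x)=x*y$. We verify the classical Reidemeister condition.

\begin{lemma}\label{L: group}
The set $G$ has a $Ba$-type-definable group structure with identity $\bar a$, for which the map $m(x,y,z)=xy^{-1}z$ is relatively $B$-definable.
\end{lemma}
\begin{proof}
By Lemma \ref{L: doubling}, there is $a'\in[a/Bc]$ with $aca'$ independent over $B$. Choose $b',\bar a',\bar b'$ with $a'b'\bar a'\bar b'\equiv_{Bc}ab\bar a\bar b$. Let $B'$ localize $aca'$ over $B$. Let $X,X',Y,Y',Z$ be the loci over $B'$ of $\bar a,\bar a',\bar b,\bar b',\bar c$. As before, $*$ restricts to maps $X\times Y\to Z$ and $X'\times Y'\to Z$ that are bijective in each variable. The tuple $abb'$ is independent over $B'$. So, by Proposition \ref{P: rigid}, any two members of
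$$\mathcal F=\{r_{y'}^{-1}r_y|_X:y\in Y,\ y'\in Y'\}$$
agree everywhere or nowhere.

Fix $h\in\mathcal F$, and let $y_1,y_2\in Y$. Some $y'\in Y'$ makes $r_{y'}^{-1}r_{y_2}$ agree with $h$ at one point of $X$, and hence at all of them. Then $r_{y_2}^{-1}r_{y_1}|_X=h^{-1}r_{y'}^{-1}r_{y_1}|_X\in h^{-1}\mathcal F$. So the maps $r_{y_2}^{-1}r_{y_1}$ with $y_i\in Y$ also agree everywhere or nowhere on $X$. This is a universal statement about $X\times Y=[\bar a\bar b/B']$. By Lemma \ref{L: descent}, it holds for the family
$$T=\{r_{y_2}^{-1}r_{y_1}:y_1,y_2\in[\bar b/B]\}$$
of permutations of $G$.

Matching values at one point, we see that each element of $T$ can be written with either $y_1$ or $y_2$ prescribed. So $T$ is closed under composition and inverses, and acts regularly on $G$. Let $m(x,y,z)$ be the image of $z$ under the element of $T$ that sends $y$ to $x$. The graph of $m$ is $B$-type-definable, and $x\cdot z=m(x,\bar a,z)$ is the required group law.
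\end{proof}

\subsection{Step 3: Commutativity}

\begin{lemma}\label{L: coset}
Let $K'/B'$ be local, with $f$ and the group $G$ defined over $B'$. If $x,y\in G\cap K'$ and $\dim(xy/B')=2$ as a pair, then $[x/B']=xH$ and $[y/B']=Hy$ for some infinite $B'$-type-definable subgroup $H$.
\end{lemma}
\begin{proof}
Let $X,Y,Z$ be the loci over $B'$ of $x$, $y$ and the product $x\cdot y$. Any two of these three elements form a pair of dimension 2. So Lemma \ref{L: orth} gives $x'Y=Z=Xy'$ for all $x'\in X$ and $y'\in Y$. Put $H=\{h:hY=Y\}$. Then $x^{-1}X\subset H$, and $Hy\subset Y=x^{-1}Xy\subset Hy$. Thus $X=xH$, $Y=Hy$ and $H=YY^{-1}$.
\end{proof}

\begin{lemma}
$G$ is abelian.
\end{lemma}
\begin{proof}
Take $(s,x,t)\in G^3$ of dimension 3 over $Ba$, and let $B'$ localize it over $Ba$. By Lemma \ref{L: coset}, there is a subgroup $H$ with $[s/B']=sH$, $[x/B']=Hx$ and $[t/B']=x^{-1}Hxt$. Apply Proposition \ref{P: rigid} to $F(x,(s,t))=sxt$. For $h\in H$, the parameters $(s,t)$ and $(sh,x^{-1}h^{-1}xt)$ give the same value at $x$. So they give the same value at $kx$ for each $k\in H$, which says that $hkh^{-1}=k$.

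Thus $m(u,v,w)=m(w,v,u)$ holds on $[x/B']^3$. By Lemma \ref{L: descent} it holds on $G^3$.
\end{proof}

From now on we write $G$ additively, with $0=\bar a$.

\subsection{Step 4: The Topology}
We follow the approach of Johnson \cite{J2}. Pulling back along $f$, Fact \ref{F: dim} shows that a type-definable subset of $G^n$ has dimension $n$ if and only if it contains a product of $n$ infinite definable sets.

\begin{lemma}\label{L: topology}
The sets $X-X$, for $X\subset G$ infinite and definable, form a neighborhood basis at $0$ for a group topology. Moreover:
\begin{enumerate}
\item A type-definable subset of $G$ has interior if and only if it is infinite.
\item Small intersections of neighborhoods of $0$ are neighborhoods of $0$.
\item Automorphisms over $B$ act by homeomorphisms, and $f$ is continuous.
\item The closure $G_0$ of $\{0\}$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
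Let $X,Y\subset G$ be infinite and definable. Take $(x,y)\in X\times Y$ of dimension 2 over all relevant parameters, and put $g=x-y$. Then $x$ is not algebraic over these parameters and $g$, so $Z=X\cap(Y+g)$ is infinite. We have
\begin{equation}\label{E: diff}
Z\subset X,\qquad Z-Z\subset Y-Y,\qquad g+(Z-Z)\subset X-Y.
\end{equation}
In particular, our sets form a filter base. Next, $\{(y_1,y_2)\in G^2:y_1-y_2\in X\}$ has dimension 2, so it contains a product $Y_1\times Y_2$ of infinite definable sets. By \eqref{E: diff}, $X$ then contains a translate of some basic set $W=Z-Z$, and so $W-W\subset X-X$. This shows that we have a group topology and proves (1).

Fix a basic open set $\emptyset\neq U_0\subset P$. By \eqref{E: diff}, the sets $f(U)-f(U)$, for basic open $\emptyset\neq U\subset U_0$, are already a basis at $0$. They form a definable family. So (2) follows from saturation, and $G_0$ is definable. If $G_0$ were infinite, then $G_0-\{0\}$ (set difference) would have interior by (1). It would then contain a coset of $G_0$, which is impossible. This proves (4).

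The basic neighborhoods of $g\in G$ are the sets $m(X,X,g)$, which gives the first part of (3). So if $f$ is discontinuous somewhere on $P$, it is discontinuous everywhere. In that case, (2) gives a definable neighborhood $W$ of $0$ such that, for infinitely many $x\in P$, the set $f^{-1}(f(x)+W)$ is not a neighborhood of $x$. These points $x$ form a type-definable set, which therefore contains a non-empty definable open set $O$. By \eqref{E: diff}, there is an infinite definable $Z\subset f(O)$ with $Z-Z\subset W$. Any interior point of $O\cap f^{-1}(Z)$ contradicts the choice of $O$.
\end{proof}

The partition of $G$ into cosets of $G_0$ is relatively definable and $B$-invariant. We replace $G$ by $G/G_0$, coding each coset as a finite set, and adjust $f$ accordingly. Everything above remains true, and \textbf{$G$ is now Hausdorff}. If $\M$ has the independent neighborhood property or exchange, then $G_0\subset[a/B]\cap K=\{a\}$ by Lemma \ref{L: conj}(2). So in these cases we still have $G=P$, with $f$ the identity.

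\begin{lemma}\label{L: inp top}
If $\M$ has the independent neighborhood property, then the topology of $G$ is the one inherited from $M$.
\end{lemma}
\begin{proof}
One inclusion is the continuity of $f$. For the other, let $U$ be a neighborhood in $M$ of some $x\in G$. There is $t$ with $x\notin\acl(Bt)$ and $[x/Bt]\subset U$. The set $[x/Bt]$ is infinite, so it has interior in the group topology. It is a single orbit under a group of homeomorphisms, so it is open.
\end{proof}

\section{The Structure of the Group}\label{S: structure}

Any neighborhood of $0$ contains a chain of definable neighborhoods $W_0\supset W_1\supset\cdots$ with $W_{i+1}-W_{i+1}\subset W_i$. The intersection of such a chain is an open subgroup, type-definable over a countable set. So subgroups of this kind form a basis at $0$. Note also that a type-definable subgroup is open exactly when it is infinite.

\textbf{We replace $G$ by one such subgroup and $P$ by its preimage under $f$.} Then $P$ is an open set containing $a$, and $P$, $f$ and the group $G$ are all type-definable over a countable set $A$. Lemma \ref{L: coset} still applies, with the same proof. We have now established parts (1) and (3) of Theorem \ref{T: main}.

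\subsection{The Division Ring}

\begin{definition}\label{D: endo}
A \textit{local endomorphism} of $G$ is a relatively definable homomorphism from an open type-definable subgroup of $G$ into $G$. Let $D$ be the set of germs at $0$ of local endomorphisms.
\end{definition}

\begin{lemma}\label{L: ring}
Local endomorphisms are continuous, and $D$ is a division ring under addition and composition.
\end{lemma}
\begin{proof}
If $\lambda$ has infinite kernel, then the kernel is open and the germ of $\lambda$ is zero. Otherwise, since $G$ is Hausdorff, $\lambda$ is injective on some open type-definable subgroup $H$. Then $\lambda(H)$ is infinite, hence open. So $\lambda^{-1}:\lambda(H)\to H$ is a local endomorphism. Both $\lambda$ and $\lambda^{-1}$ send infinite type-definable subgroups of $H$ and $\lambda(H)$ to infinite ones, so both are open and continuous. Hence germs can be composed, and non-zero germs are invertible.
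\end{proof}

\subsection{Types Are Locally Affine}

\begin{lemma}\label{L: H}
Let $K'/B'$ be local with $B'\supset A$, and suppose $G\cap K'$ contains a pair of dimension 2 over $B'$. Then there is an open $B'$-type-definable subgroup $H$ such that $[y/B']=y+H$ for all $y\in G\cap K'$ outside $B'$. Moreover, $H\cap K'=\{0\}$.
\end{lemma}
\begin{proof}
By Lemma \ref{L: coset}, the loci of two independent elements are cosets of the same subgroup. Two interalgebraic elements are both independent from some member of the given pair. This gives $H$.

Let $h\in H\cap K'$. If $h\notin B'$, then $[h/B']=h+H$ contains $0$, which is absurd. Suppose instead that $0\neq h\in B'$. Choose an open type-definable subgroup $H_1\leq H$ omitting $h$, and fix $y\in G\cap K'$ outside $B'$. Let $B''\supset B'$ define $y+H_1$, and take $y'\in y+H_1$ outside $\acl(B'')$. The formula $u-v\neq h$ holds on $[y'/B'']^2$. By Lemma \ref{L: descent} it holds on $(y+H)^2$, contradicting $h\in H$.
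\end{proof}

Together with Lemma \ref{L: ring}, the next result gives Theorem \ref{T: main}(2).

\begin{theorem}
Let $g\in G^n$ and $C\supset A$. Order the coordinates so that $x=(g_1,\dots,g_d)$ has dimension $d$ over $C$ and $g\in\acl(Cx)$. Then there are an open type-definable subgroup $H$, and local endomorphisms $\lambda_{ji}:H\to H$, such that
$$[g/C]\cap(g+H^n)=g+\Big\{h\in H^n:h_j=\sum_{i\leq d}\lambda_{ji}(h_i)\text{ for all }j>d\Big\}.$$
\end{theorem}
\begin{proof}
If $d=0$, then $[g/C]$ is finite and we use that $G$ is Hausdorff. So let $d\geq1$. By Fact \ref{F: dim}, there are $u\in G^d$ and $w\in G$ with $\dim(xuw/C)=2d+1$. Let $B'$ localize this tuple over $C$, with local extension $K'$, and let $H$ be given by Lemma \ref{L: H}.

The set $S=[g/C]\cap(g+H^n)$ is $B'$-invariant. The conjugates of $g$ over $Cx$ lie in $K'$, and $H\cap K'=\{0\}$, so $g$ is the only point of $S$ above $x$. By Lemma \ref{L: orth}, $[x/B']=x+H^d$. Therefore $S=[g/B']$ is the graph of a relatively $B'$-definable function $(\phi_j)_{j>d}$ on $x+H^d$.

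Fix $j>d$, and define $\lambda:H^d\to H$ by $\lambda(h)=\phi_j(x+h)-g_j$. Put $z=x+u$, so that $z\perp_{B'}uw$. Apply Proposition \ref{P: rigid} to
$$F(z,(u,w))=\phi_j(z-u)+w.$$
For $h\in H^d$, the parameters $(u,w+\lambda(h))$ and $(u-h,w)$ give the same value at $z$. So they give the same value at $z+k$ for all $k\in H^d$. This says that $\lambda(k)+\lambda(h)=\lambda(k+h)$. Let the $\lambda_{ji}$ be the restrictions of $\lambda$ to the factors of $H^d$.
\end{proof}

\subsection{Structures with Exchange}
The following completes the proof of Theorem \ref{T: main}.

\begin{proposition}
Assume $\M$ has exchange. Then $|D|\leq|\mathcal L|$, and some open type-definable subgroup of $G$ is a $D$-vector space in which each germ acts by one of its representatives.
\end{proposition}
\begin{proof}
Recall that $G\subset M$ in this case. Let $\lambda:H_0\to G$ be a local endomorphism. Choose a real tuple $t$ such that $\lambda$ extends to an $At$-definable function $\lambda_t$, and $H_0$ contains an infinite $At$-definable set $W$. Take $x,w\in W$ with $\dim(xw/At)=2$. Let $B'$ localize $xwt$ over $A$, and let $H$ be given by Lemma \ref{L: H}. By additivity, $x\perp_{B'}tw$ and $w\perp_{B'}t$. Thus $x+H=[x/B't]\subset H_0$.

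Let $t'\in[t/B']$. The elements $\lambda_t(x)$ and $\lambda_{t'}(x)$ have the same type over $B'$, so $\lambda_t(x)+w=\lambda_{t'}(x)+w'$ for some $w'\in w+H$. By Proposition \ref{P: rigid}, $\lambda_t-\lambda_{t'}$ is constant on $x+H$. Both functions are additive on the group generated by this $B'$-invariant set, so they agree on $H$. Hence $\lambda|_H$ is $B'$-invariant.

Now let $h\in H$ lie outside $\acl(B't)$. Then $\lambda(h)\in\dcl(B'h)\cap\dcl(Aht)$, and exchange gives
$$\dim(t/A)=\dim(t/B'h)\leq\dim(t/Ah\lambda(h))\leq\dim(t/A)-\dim(\lambda(h)/Ah).$$
So $\lambda(h)\in\acl(Ah)$. By compactness, a single $A$-definable relation $\Phi\subset M^2$, with fibers $\Phi_h$ of size at most some $k$, contains $(h,\lambda(h))$ for all such $h$. Distinct germs take distinct values at all non-zero points near $0$. So at most $k$ germs can share one $\Phi$, and $|D|\leq|\mathcal L|$.

Choose a representative $\lambda_d$ for each $d\in D$. By Lemma \ref{L: topology}(2), the identities $\lambda_1=\operatorname{id}$, $\lambda_{d+d'}=\lambda_d+\lambda_{d'}$ and $\lambda_{dd'}=\lambda_d\lambda_{d'}$ all hold on a single open type-definable subgroup $H_1$. Then $\{h\in H_1:\lambda_d(h)\in H_1\text{ for all }d\}$ is the required vector space.
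\end{proof}

\section{The Finite Quotient Is Necessary}\label{S: quotient}

We prove Theorem \ref{T: quotient} using a double cover of a valued vector space. The topology separates the two points of each fiber, but generic parameters do not.

\subsection{The Structure}
Consider four-sorted structures $(\Gamma,V,T,S)$ of the following kind:
\begin{itemize}
\item $\Gamma$ is a linear order, and $V$ is an $\mathbb F_2$-vector space with a valuation $v$. That is, $v(x)\in\Gamma$ for $x\neq0$, $v(0)=\infty$, and $v(x+y)\geq\min(v(x),v(y))$.
\item $\pi:T\to V$ is exactly two-to-one.
\item $\rho:S\to V$ is a function, and each fiber of $\rho$ has an ultrametric $d$ with values in $\Gamma$ (and $d(s,s)=-\infty$).
\item $\ell:S\times\Gamma\to T$ satisfies $\pi\ell(s,\gamma)=\rho(s)$. Also, $\ell(s,\gamma)=\ell(s',\gamma)$ whenever $\rho(s)=\rho(s')$ and $d(s,s')<\gamma$.
\end{itemize}
A finite set $X$ generates a finite structure $\langle X\rangle$ of this kind, of size bounded in terms of $|X|$. Its $S$-part is $X\cap S$. Its $V$-part is spanned by $X\cap V$ and the images of $X$ under $\pi$ and $\rho$.

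The finite structures have disjoint amalgamation. Suppose we are given two of them, indexed by $1$ and $2$, over a common substructure indexed by $0$. Amalgamate the orders disjointly, and add a new top element. On $V_1\oplus_{V_0}V_2$, let $v(x)$ be the maximum of $\min(v(x_1),v(x_2))$ over all ways of writing $x=x_1+x_2$ with $x_i\in V_i$. Add two new points of $T$ over each new vector. For $s_1\in S_1$ and $s_2\in S_2$ in one fiber, let $d(s_1,s_2)$ be the minimum of $\max(d(s_1,s_0),d(s_0,s_2))$ over $s_0\in S_0$ in that fiber, or the top element if there is no such $s_0$. Finally, $\ell(\cdot,\gamma)$ must be constant on each class of the relation $d<\gamma$. Its values are prescribed on both $S_1$ and $S_2$ only when $\gamma\in\Gamma_0$. In that case, a class meeting both $S_1$ and $S_2$ also meets $S_0$, so there is no conflict.

Take a sufficiently saturated elementary extension of the Fra\"iss\'e limit. In it, isomorphisms between finite substructures of the above kind are elementary, and the algebraic closure of $X$ within the four sorts is $\langle X\rangle$. Let $\M$ be the induced structure on $M=T\sqcup S$. The maps $\pi$ and $v$ are surjective, so $V$ and $\Gamma$ are imaginary sorts of $\M$.

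\subsection{The Topology}
Give $S$ the topology generated by the balls $\{s':\rho(s')=\rho(s),\ d(s,s')<\gamma\}$. For $c\in T$, $s\in\rho^{-1}(\pi c)$ and $\gamma\in\Gamma$, put
$$U(c,s,\gamma)=\{c\}\cup\{x\in T:\gamma<v(\pi x-\pi c)<\infty,\ \ell(s,v(\pi x-\pi c))=c\}.$$
For fixed $c$ these sets are downward directed, because $\ell(s,\cdot)$ and $\ell(s',\cdot)$ agree above $d(s,s')$. Also, $U(c,s,\gamma)$ contains $U(x,s',v(\pi x-\pi c))$ for each of its points $x\neq c$. So they form a basis for a topology on $T$. By genericity, there are no isolated points in $M$. The two points above $\rho(s)$ are separated by their neighborhoods with parameter $s$, and other pairs are separated by $v$, $\rho$ or $d$. So $M$ is Hausdorff.

\begin{proof}[Proof of Theorem \ref{T: quotient}]
Let $A$ be a finite substructure, let $x\in M$ lie outside $A$, and put $A'=\langle Ax\rangle$. We claim that $[x/A]$ is a neighborhood of $x$.

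If $x\in S$, and $d(x,x')$ is below $\Gamma\cap A'$, then replacing $x$ by $x'$ is an isomorphism over $A$. If $x\in T$, then $\pi x\notin A$. Suppose $v(\pi x-\pi x')$ is above $\Gamma\cap A'$. Then $\pi x\mapsto\pi x'$ induces a linear map over $A$ that preserves $v$. No point of $S\cap A'$ lies over a vector outside $A$, so this map lifts to an isomorphism over $A$ sending $x$ to $x'$. This proves the claim. Hence definable subsets of $M$ have finite boundary, and $\M$ is t-minimal.

Points of $T$ above two linearly independent vectors and their sum form a triangle. For linearity we check $(*)$, recalling that $B=\dcl(B\cap M)$. If $x\in S$, then $x\in B\cup\{y\}\cup Z$ and $(*)$ is clear. If $x\in T$, then $\pi x=u+u'$ with $u\in\acl(By)$ and $u'\in\langle Z\rangle$, and we take $w\in\pi^{-1}(u')$.

Suppose $G\subset M^k$ is an infinite group of dimension $n$, type-definable over $A\subset M$. Take $x,y\in G$ whose joint dimension over $A$ is $2n$, and let $z$ be their product. By subadditivity, $\dim(z/Ax)=\dim(z/Ay)=n$. So a coordinate $z_1$ in a basis of $z$ over $A$ lies in $\acl(Axy)$, but in neither $\acl(Ax)$ nor $\acl(Ay)$. It follows that $z_1\in T$, and that no element of $Axy$ is sent to $\pi z_1$ by $\pi$ or $\rho$. Swapping the two points above $\pi z_1$ is then an automorphism of $\langle Axy\rangle$ fixing $Axy$. This contradicts $z\in\dcl(Axy)$.

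Dimension depends only on $\acl$, so linearity and non-triviality do not depend on the topology. The last assertion now follows from Theorem \ref{T: main}(3).
\end{proof}

\section{A Weakly o-minimal Theory without Groups}\label{S: wom}

This section proves Theorem \ref{T: no group}. The genericity condition below is in the spirit of \cite{LG}, and the use of derivations to control definable closure follows \cite{Wi}.

\subsection{A Generic Analytic Function}
Let $\Omega$ be the $\R$-vector space of K\"ahler differentials of $\R$ over $\mathbb Q$. Linear forms on $\Omega$ correspond to derivations of $\R$, and real numbers are algebraically independent if and only if their differentials are linearly independent.

Let $Q=[0,1]^2$. Let $\mathcal E$ be the Banach space of real power series $\sum c_\beta x^\beta$ in two variables with $\sum|c_\beta|2^{|\beta|}<\infty$. For $F\in\mathcal E$, $p\in Q$ and $\alpha\in\mathbb N^2$, put $F_\alpha=\partial^\alpha F$ and
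$$\omega_{p,\alpha}=d(F_\alpha(p))-\partial_1F_\alpha(p)\,dp_1-\partial_2F_\alpha(p)\,dp_2\in\Omega.$$

\begin{lemma}\label{L: generic}
There is $F\in\mathcal E$ such that $F(Q)\subset(0,1)$, both first partial derivatives are positive on $Q$, and the $\omega_{p,\alpha}$ are linearly independent.
\end{lemma}
\begin{proof}
The first two conditions define a non-empty open subset of $\mathcal E$. For $n,m\geq1$, let $j_F$ send a tuple $\bar p=(p^1,\dots,p^n)$ of distinct points to $(p^i,F_\alpha(p^i))_{i\leq n,\,|\alpha|\leq m}\in\R^N$. Let $S\subset\R^N$ be a manifold given by polynomial equations over $\mathbb Q$, restricted to where their gradients are independent. There are countably many such $S$.

Fix compact subsets of $S$ and of the set of tuples of distinct points of $Q$. Transversality of $j_F$ to $S$ along these compact sets is an open condition on $F$. It is dense by Sard's theorem: by Hermite interpolation, $(\bar p,h)\mapsto j_{F+h}(\bar p)$ is a submersion when $h$ ranges over polynomials of large enough degree. By Baire's theorem, we can choose $F$ so that every $j_F$ is transversal to every $S$ at all such tuples.

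Suppose $\sum c_{i,\alpha}\omega_{p^i,\alpha}=0$, and put $z=j_F(\bar p)$. The relation has the form $L(dz)=0$ for a linear form $L$ on $\R^N$ that vanishes on the image of the derivative of $j_F$ at $\bar p$. Choose a transcendence basis among the coordinates of $z$. The minimal polynomials of the other coordinates define a manifold $S\ni z$ as above, and their gradients span all linear relations among the $dz_k$. So $L$ also vanishes on $T_zS$. By transversality $L=0$, and hence all $c_{i,\alpha}$ are zero.
\end{proof}

Fix such an $F$. Let $\mathcal R$ be the ordered field of reals, expanded by all $F_\alpha|_Q$ (extended by zero outside $Q$). It is o-minimal, being a reduct of $\R_{an}$. We write $\cl$ for its definable closure. By Gabrielov's theorem \cite{Gab}, an expansion of the real field by restricted analytic functions closed under partial derivatives is model complete. So every $\emptyset$-definable set in $\mathcal R$ is defined by an existential formula without parameters.

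\begin{lemma}\label{L: bounded}
Let $g$ be a $\emptyset$-definable partial function from $\R^n$ to $\R$. There is $N$ such that, whenever $y=g(x)$, there is $\Pi\subset Q$ with $|\Pi|\leq N$ and
$$dy\in\operatorname{span}\{dx_i,\ \omega_{p,\alpha}:i\leq n,\ p\in\Pi,\ \alpha\in\mathbb N^2\}.$$
\end{lemma}
\begin{proof}
The graph of $g$ is a finite union of projections of sets $Z$ in variables $z=(x,y,\dots)$. Each $Z$ is defined by sign conditions on rational polynomials, together with at most $N$ equations $z_k=F_\alpha(z_i,z_j)$. We may assume that the sign conditions imply $(z_i,z_j)\in Q$ for the pairs that occur. Let $z^0\in Z$ lie above the given $(x,y)$, and let $\Pi$ consist of the points $(z^0_i,z^0_j)$ for these pairs.

Let $\mathcal O$ be the ring of analytic germs at $z^0$ generated over $\mathbb Q$ by the coordinates and by all $F_\alpha(z_i,z_j)$ for these pairs, with the germs not vanishing at $z^0$ inverted. It is closed under partial derivatives, and its values at $z^0$ form a field $k$. If the conclusion fails, some derivation $\delta$ of $\R$ kills the $x_i$ and the $\omega_{p,\alpha}$ with $p\in\Pi$, and has $\delta y=1$. Composing with a $k$-linear projection $\R\to k$, we obtain a derivation $\delta:k\to k$ with the same properties.

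Choose $h_i\in\mathcal O$ with $h_i(z^0)=\delta z^0_i$, and let $\xi=\sum h_i\,\partial/\partial z_i$. Then $(\xi h)(z^0)=\delta(h(z^0))$ for all $h\in\mathcal O$, since this holds for the generators. So if $h(z^0)=0$, then every $\xi^rh$ vanishes at $z^0$. By analyticity, $h$ then vanishes along the trajectory of $\xi$ through $z^0$. Thus the trajectory stays in $Z$ for a short time. The same argument, applied to the germs $\xi x_i$, shows that $x$ is constant along it. But $y$ is not constant, which is impossible since $g$ is a function.
\end{proof}

Since the language is countable, there is a dense $\cl$-independent set $J\subset(0,1)$. Fix one.

\begin{lemma}\label{L: J}
The differentials $dj$, for $j\in J$, together with all $\omega_{p,\alpha}$, are linearly independent.
\end{lemma}
\begin{proof}
Extend $J$ to a $\cl$-basis of $\R$. Each real number is $g(u)$ for a tuple $u$ of distinct basis elements and a $\emptyset$-definable function $g$ that is $C^1$ near $u$. Two such functions that agree at $u$ agree near $u$. So for $j\in J$, differentiating $g$ with respect to the coordinate $j$ gives a well-defined derivation of $\R$. It sends $j$ to $1$, kills the rest of $J$, and kills every $\omega_{p,\alpha}$ by the chain rule. Now use Lemma \ref{L: generic}.
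\end{proof}

\subsection{The Universe}
Take formal basis vectors $\ev_x$ for $x\in(0,1)$, and let $\R^X$ be the span of $\{\ev_x:x\in X\}$. For $p\in(0,1)^2$, put $\supp(p)=\{p_1,p_2,F(p)\}$ and
$$\rho_p=\ev_{F(p)}-\partial_1F(p)\,\ev_{p_1}-\partial_2F(p)\,\ev_{p_2}.$$
Write $\rho_p(w)$ for the coefficient of $\ev_w$.

\begin{definition}
A finite set $W\subset(0,1)$ is \textit{implicit over $X$} if there is a finite set $\Pi\subset(0,1)^2$, with $\supp(p)\subset X\cup W$ for all $p\in\Pi$, such that the matrix $(\rho_p(w))_{p\in\Pi,\,w\in W}$ has linearly independent columns.
\end{definition}

In this case $W$ is an isolated solution of a system of equations of the form $F(x,y)=z$ over $X$, so $W\subset\cl(X)$. Let $M_0$ be the smallest superset of $J$ that contains every set implicit over it. It is closed under $F$, since $\{F(p)\}$ is implicit over $\{p_1,p_2\}$ when it is a new point. Let $R$ be the span of $\{\rho_p:p\in M_0^2\}$.

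Call a finite set $Y\subset M_0$ \textit{good} if $\R^Y$ is spanned by the $\ev_j$ with $j\in J\cap Y$ and the $\rho_p$ with $\supp(p)\subset Y$. Finite unions of good sets are good. If $W$ is implicit over a good set $Y$, then $Y\cup W$ is good. So every finite subset of $M_0$ lies in a good set.

\begin{lemma}\label{L: basis}
\begin{enumerate}
\item The $\ev_j$ ($j\in J$) and $\rho_p$ ($p\in M_0^2$) form a basis of $\R^{M_0}$, and the linear map $\R^{M_0}\to\Omega$ given by $\ev_x\mapsto dx$ is injective.
\item The numbers $\partial_iF(p)$, for $p\in M_0^2$ and $i=1,2$, are algebraically independent.
\end{enumerate}
\end{lemma}
\begin{proof}
The vectors in (1) span, because good sets are cofinal. They map to the $dj$ and $\omega_{p,0}$, which are independent by Lemma \ref{L: J}. This proves (1). Modulo the image of $\R^{M_0}$, the differentials of the numbers in (2) are the $\omega_{p,\alpha}$ with $|\alpha|=1$. So Lemma \ref{L: J} also gives (2).
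\end{proof}

\begin{lemma}\label{L: support}
Let $X\subset M_0$, and let $v=\sum_{p\in\Pi}c_p\rho_p$ with $\Pi\subset M_0^2$ finite and all $c_p\neq0$. Suppose $v\in\R^{X\cup\{y\}}$ for some $y$. Let $W$ consist of the elements of $\bigcup_{p\in\Pi}\supp(p)$ outside $X$. Then $W$ is implicit over $X$, and $|W|\leq|\Pi|$.
\end{lemma}
\begin{proof}
We show that the columns of $(\rho_p(w))_{p\in\Pi,\,w\in W}$ are independent. Multiply each row by a new indeterminate. By Lemma \ref{L: basis}(2), the entries with $w\in\supp(p)$ become algebraically independent, and the other entries are zero. So a set of columns is independent exactly when it can be matched injectively to rows whose supports contain those columns.

First suppose $v\in\R^X$, and let $W_0$ be a minimal dependent set of columns. By Hall's theorem and minimality, the set $\Pi_0\neq\emptyset$ of rows meeting $W_0$ has at most $|W_0|-1$ elements. The submatrix on $\Pi_0\times W_0$ has rank $|W_0|-1$, so its rows are independent. But $\sum_{p\in\Pi_0}c_p\rho_p$ vanishes on $W_0$, a contradiction.

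Otherwise, $y\in W$ and $v$ has a non-zero coefficient at $y$. By the first case, the columns other than $y$ are independent. They are annihilated by $(c_p)$, while the column $y$ is not. So all the columns are independent.
\end{proof}

A \textit{trace} is the intersection of some $M_0^n$ with a set that is $\emptyset$-definable in $\mathcal R$.

\begin{proposition}\label{P: trace}
\begin{enumerate}
\item For $X\subset M_0$ and $y\in M_0$, we have $y\in\cl(X)$ if and only if $\ev_y\in\R^X+R$.
\item If $g$ is a $\emptyset$-definable partial function in $\mathcal R$, then $\{x\in M_0^n:g(x)\in M_0\}$ is a trace.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose $x\in M_0^n$ and $y=g(x)\in M_0$. By Lemma \ref{L: bounded}, some $dy-\sum r_i\,dx_i$ is a combination of the $\omega_{p,\alpha}$ involving at most $N$ points $p$. This element lies in the image of $\R^{M_0}$. So by Lemma \ref{L: J}, only terms $\omega_{p,0}$ with $p\in M_0^2$ occur. By Lemma \ref{L: basis}(1),
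$$\ev_y-\sum r_i\ev_{x_i}=\sum_{p\in\Pi}c_p\rho_p,\qquad\text{with }\Pi\subset M_0^2\text{ and }|\Pi|\leq N.$$
This gives the forward direction of (1). The converse follows from Lemma \ref{L: support}.

The same lemma shows that $y$ is either one of the $x_i$, or a member of a set of size at most $N$ that is implicit over $\{x_1,\dots,x_n\}$. This condition on $(x,y)$ is $\emptyset$-definable in $\mathcal R$. Conversely, for $x\in M_0^n$ it implies $y\in M_0$. This proves (2).
\end{proof}

\subsection{Weak o-minimality}
Let $\M_0$ be the structure on $M_0$ with a predicate for each trace.

\begin{lemma}
$\M_0$ has quantifier elimination. Its theory is weakly o-minimal, and its sufficiently saturated models have exchange and are non-trivial.
\end{lemma}
\begin{proof}
Let $Z\subset(0,1)^{n+1}$ be $\emptyset$-definable in $\mathcal R$. Finitely many $\emptyset$-definable partial functions $g_i$ enumerate the finite fibers $Z_x$. As $M_0$ is dense, $Z_x$ meets $M_0$ if and only if $Z_x$ is infinite or some $g_i(x)$ lies in $M_0$. So by Proposition \ref{P: trace}(2), traces are closed under projection. This is quantifier elimination. The o-minimality of $\mathcal R$ now bounds the number of convex components in each definable family of subsets of $M_0$, so the theory is weakly o-minimal.

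Consider an elementary extension of the pair $(\mathcal R,M_0)$. By quantifier elimination and density, algebraic closure in the extension of $\M_0$ is the restriction of $\cl$. So exchange holds over real parameter sets, and hence over all parameter sets by \cite[\S 3]{Gag}. For distinct $j,j'\in J$, the triple $(j,j',F(j,j'))$ is a triangle, since $F$ is strictly increasing in each variable.
\end{proof}

\textbf{From now on, $\M$ is a sufficiently saturated elementary extension of $\M_0$.} It is t-minimal for the order topology.

\subsection{Flatness}
The next argument is Hrushovski's \cite{Hr93}; see \cite{Ev} for the link between his predimensions and matchings. For tuples $a_{ij}$ with $1\leq i<j\leq4$, the \textit{line} $\ell_k$ consists of the three $a_{ij}$ with $k\notin\{i,j\}$.

\begin{lemma}\label{L: flat}
There are no $n\geq1$ and real tuples $c$ and $a_{ij}$ in $\M$ such that, over $c$:
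\begin{itemize}
\item each $a_{ij}$ has dimension $n$;
\item each pair of them, and each line, has dimension $2n$;
\item each pair of lines has dimension $3n$, as do all six tuples together.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose there are. We first move the configuration into $M_0$. Choose a formula witnessing all algebraic dependencies among the coordinates of the configuration. Its projection to the coordinates of some basis has interior. So the formula has a solution in $M_0$ in which those coordinates are distinct elements of $J$. This solution has the same total dimension, and every basis of the original tuple corresponds to a spanning subtuple of it. Hence all subtuples have the same dimensions as before.

For finite $X\subset M_0$, put $\delta(X)=|X|-|\{p:\supp(p)\subset X\}|$. By Proposition \ref{P: trace}(1) and Lemma \ref{L: basis}(1),
$$\dim(X)=|X|-\dim_\R(R\cap\R^X)\leq\delta(X).$$
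Let $Y$ be a good set containing the configuration. We claim that equality holds whenever $X=Y\cap\cl(X)$. Indeed, let $\sum c_p\rho_p\in\R^X$, with all $c_p\neq0$. Since $Y$ is good, each $\supp(p)$ lies in $Y$. By Lemma \ref{L: support} it also lies in $\cl(X)$, and so in $X$. This proves the claim.

Put $X_k=Y\cap\cl(c\ell_k)$, and $X_I=\bigcap_{k\in I}X_k$ for non-empty $I\subset\{1,2,3,4\}$. Cardinality satisfies inclusion-exclusion, and every support contained in some $X_k$ is contained in the union. Therefore
$$\dim\Big(\bigcup_kX_k\Big)\leq\delta\Big(\bigcup_kX_k\Big)\leq\sum_I(-1)^{|I|+1}\delta(X_I)=\sum_I(-1)^{|I|+1}\dim(X_I).$$
The signs sum to $1$, so we may compute all these dimensions over $c$. Each $X_k$ has dimension $2n$. By submodularity, the intersection of two of them has dimension $n$, and so lies in the closure of $c$ and the common point of the two lines. Larger intersections thus have dimension $0$. We obtain $3n\leq4\cdot2n-6n=2n$, a contradiction.
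\end{proof}

\subsection{Concluding}
Since $\M$ has exchange, dimension extends additively to $\M^{eq}$ \cite[\S 3]{Gag}. We must still exclude infinite groups of dimension zero.

\begin{lemma}\label{L: zero}
If $g\in\M^{eq}$ and $\dim(g/A)=0$, then $g\in\acl(A)$.
\end{lemma}
\begin{proof}
As $M$ is ordered, we can write $g=h(e)$ with $h$ an $A$-definable function on $M^n$ and $e$ independent over $A$. By additivity, $e$ is independent over $Ag$, so $h^{-1}(g)$ has interior. It therefore suffices to bound the number of classes with interior, uniformly in any definable family of equivalence relations $E$ on $M_0^n$.

Write $E=\tilde E\cap M_0^{2n}$, with $\tilde E$ uniformly definable in $\mathcal R$. Call an open box in $(0,1)^n$ \textit{pure} if its points from $M_0^n$ lie in one class. Let $O$ be the union of the open boxes $U$ such that $\tilde E$ is dense in $U\times U$. It contains every pure box. If $U$ is such a box, and $U_1,U_2\subset U$ are open boxes, then by o-minimality $\tilde E$ contains an open box $U_1'\times U_2'\subset U_1\times U_2$. Then $U_1'$ and $U_2'$ are pure and belong to the same class. So pure boxes are dense in $U$, and all of them belong to one class.

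This defines a locally constant map from $O$ onto the set of classes with interior. By o-minimality, the number of connected components of $O$ is uniformly bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: no group}]
It remains to show that there is no infinite group $G$ in $\M^{eq}$ that is type-definable over a parameter set $A$. Suppose there is. By Lemma \ref{L: zero}, $n=\dim(G)\geq1$. Take $g_1,\dots,g_4\in G$ of total dimension $4n$ over $A$, and put $a_{ij}=g_i^{-1}g_j$. Over $A$, these have the dimensions listed in Lemma \ref{L: flat}.

Let $e$ be a real tuple over which the $g_i$ are definable, and let $B$ localize $e$ over $A$. By additivity, the dimensions are unchanged over $B$. By Lemma \ref{L: real}, we may replace each $a_{ij}$ by a real tuple interalgebraic with it over $B$. Since $B=\dcl(B\cap M)$, we may then replace $B$ by a finite real tuple $c$. This contradicts Lemma \ref{L: flat}.
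\end{proof}

\end{document}
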